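\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Graphical time series models with hidden components]
{Identification of graphical time series models with hidden components}
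\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a generic directed graphical time series model with
finite state spaces, the distribution of any one component determines the
whole system of its ancestors: the number of hidden series, their state
spaces, the order, the graph, and all transition probabilities. Every other
model with the same observed distribution is either a relabelling or has
strictly more parameters. The graph may contain arbitrary confounding and
feedback, and no bound on its size is assumed. It suffices that all series
have at least three states or that the order is at least two; for binary
series of order one we give a counterexample. Consequently, all causal
effects are identified, and the model can be selected consistently from one
observed trajectory. For real-valued Markov models and for vector
autoregressions, we show that the causal order is generically determined by
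the distributions of the individual series.
\end{abstract}
\maketitle

\section{Introduction}

Graphs whose arrows mark causal relations in the sense of \citet{granger}
are a standard summary of the dynamics of a multivariate time series.
\citet{eichler12} developed them into statistical models for non-linear
series and showed how noncausality relations in subprocesses can be read off
the graph. A causal interpretation, however, presupposes that no relevant
series has been left out, since a hidden common cause produces Granger
causality between series that do not influence each other \citep{hsiao}.
Accordingly, \citet{eichler12} ends with two open problems: how to select
the graph from data, and how to identify causal effects when variables are
omitted.

One line of subsequent work relies on conditional independences. It
recovers equivalence classes of graphs
\citep[e.g.,][]{eichler13,mogensen,gerhardus} or decides, for a given graph,
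which effects can be identified \citep{eichlerdidelez,jahn}. If just two
series are observed and they have a hidden common cause, these methods
cannot tell whether either acts on the other. A second line exploits the
form of the model, mostly that of a vector autoregression, and restricts
the hidden part. \citet{geiger} allow at most as many hidden as observed
series and require non-Gaussian noise or the absence of feedback;
\citet{saleh} assume that the hidden subgraph has neither cycles nor
self-loops; \citet{reiter} treat hidden series without parents.

For finite state spaces, models with hidden components have been fitted at
least since \citet{boyen}, but we know of no general result on their
identifiability. The observed process is then a function of a Markov chain,
and such a function does not in general determine the chain
\citep{blackwell,gilbert,ito}. The closest positive results are those for
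hidden Markov models \citep{petrie,allman09} and the theorem of
\citet{hushum}. They concern a single hidden state without internal
structure. Moreover, the limited feedback assumption of \citet{hushum} is
met by our first order models, after a shift of time, when no edge leads
from an observed to a hidden vertex, but in general not otherwise. For
static Bayesian networks, identifiability depends delicately on the graph
already with five vertices \citep{allman15}.

In this paper, we solve both problems for generic directed models with
finite state spaces, apart from an exception for binary series of order one.
The answer does not depend on the graph: everything upstream of the observed
series is identified, even if only one series is observed. This may be seen
as a stochastic counterpart of the embedding theorem of \citet{takens},
which also recovers the decomposition of the system into components.

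The proof starts from the classical fact that minimal linear representations
of a process are similar. The difficulty is to show that the similarity is a
permutation, for with feedback the diagonalization used by \citet{hushum} is
not available. We first prove an infinitesimal version by letting the model
degenerate to a composable Markov process in continuous time
\citep{schweder,didelez}. This version survives the removal of certain rows
of the transition matrix. It follows that the similarity cannot depend on the
parameters in these rows, and varying them reveals the parents of a vertex.
The idea of passing from local to global uniqueness by means of redundant
data is familiar from tensor decompositions \citep[e.g.,][]{casarotti}.

Section~\ref{sect:models} defines the models and states the main theorem,
and Section~\ref{sect:examples} gives examples and counterexamples.
Section~\ref{sect:recover} treats model selection and real-valued series, and
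Section~\ref{sect:discussion} discusses the limits of the results. The
theorems are proved in the appendix.

\section{Graphical time series models with hidden components}
\label{sect:models}

Let $G=(V,E)$ be a finite directed graph without self-loops; cycles and
pairs of opposite edges are allowed. We write $\pa(v)$ for the parents of
$v$, put $\fa(v)=\pa(v)\cup\{v\}$, and denote by $\an(A)$ the set of
ancestors of $A$, including $A$. Each vertex $v$ represents a series
$X_v=(X_v(t))_{t\in\mathbb Z}$ with values in a set $\cI_v$ of finite size
$k_v\geq2$, and $\cI_A=\prod_{v\in A}\cI_v$.

We fix a non-empty set $O$ of \emph{observed} vertices, together with their
state spaces. All other vertices are \emph{hidden}. Vertices outside
$\an(O)$ have no influence on $X_O$, so we always assume $V=\an(O)$.

\begin{definition}
A \emph{structure} $\cG$ consists of such a graph, its state spaces, and an
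order $p\geq1$. A \emph{model} $(\cG,\theta)$ specifies in addition
probability kernels $\theta_v$ from $\cI_{\fa(v)}^p$ to $\cI_v$. It
describes the stationary process with
\begin{equation}\label{eq:model}
\mathbb P\big(X_V(t+1)=y\,\big|\,X_V(s),s\leq t\big)
=\prod_{v\in V}\theta_v\big(y_v\,\big|\,
X_{\fa(v)}(t-p+1),\ldots,X_{\fa(v)}(t)\big).
\end{equation}
We require that this process is unique in distribution, as is the case if
all entries of $\theta$ are positive.
\end{definition}

In the terminology of \citet{eichler12}, \eqref{eq:model} describes the
Markov chains of order $p$ with the block-recursive Granger-causal Markov
property with respect to $G$. As in that paper, every series may depend on
its own past. The number of free parameters is
\[
d(\cG)=\sum_{v\in V}(k_v-1)\,|\cI_{\fa(v)}|^p .
\]
We call $\theta$ \emph{generic} if its free coordinates are algebraically
independent over $\QQ$. Lebesgue almost every parameter is generic, and
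generic parameters are positive.

\begin{definition}
Two models are \emph{equivalent} if they give the same distribution to
$X_O$. They are \emph{isomorphic} if one is obtained from the other by
renaming the hidden vertices and the states of each hidden vertex.
\end{definition}

Our proof identifies the hidden vertices successively, each time adding the
parents of a vertex that is already known. For this we need the following
condition on $\cG$:
\begin{itemize}
\item[(R)] for every set $S$ with $O\subseteq S\subsetneq V$, some $v\in S$
has a parent outside $S$ and satisfies $|\cI_{\fa(v)\cap S}|^p\geq3$.
\end{itemize}
Since $V=\an(O)$, a vertex of $S$ with a parent outside $S$ always exists.
Thus \emph{(R) holds for every graph if $p\geq2$ or if $k_v\geq3$ for all
$v$}.

\begin{theorem}\label{thm:main}
Let $(\cG,\theta)$ be a model with generic parameter, and let
$(\cG',\theta')$ be any equivalent model.
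\begin{itemize}
\item[(i)] We have $d(\cG')\geq d(\cG)$, with equality if and only if
$\theta'$ is generic.
\item[(ii)] If equality holds and $\cG$ satisfies (R), the two models are
isomorphic.
\item[(iii)] Without (R), the equivalent models with $d(\cG')=d(\cG)$ fall
into finitely many isomorphism classes.
\end{itemize}
\end{theorem}

The competing model may have any number of hidden vertices, any graph, any
state spaces and any order. The theorem can be read in two ways. After one
null set has been removed from each parameter space, the models of all
structures satisfying (R) are identified simultaneously. Alternatively,
without removing any competitor, the true model is the unique most
parsimonious one. In the second form, the result is stable under small
changes of $\theta$.

\begin{corollary}\label{cor:open}
Let $\cG$ satisfy (R). For all $\theta$ outside the zero set of a non-zero
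polynomial, every model that is equivalent to $(\cG,\theta)$ and has at most
$d(\cG)$ parameters is isomorphic to $(\cG,\theta)$.
\end{corollary}

Suppose that \eqref{eq:model} is interpreted causally, so that an
intervention replaces the kernels of some observed vertices, at chosen
times, by prescribed kernels depending on the observed past
\citep[cf.][]{eichlerdidelez}. Isomorphic models predict the same
distribution of $X_O$ under every such intervention. Hence
Theorem~\ref{thm:main}(ii) identifies all causal effects among the observed
series, without instruments or knowledge of the graph.

\section{Examples}\label{sect:examples}

\subsection{Spurious causality}
Let $O=\{a,b\}$. Let $G_1$ be the graph $a\leftarrow h\to b$, and let $G_2$
be $G_1$ with the additional edge $a\to b$. The global Granger-causal Markov
property places no constraint on $X_O$ in either graph. Even if $G_2$ is
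known to be correct, the effect of $X_a(t)$ on $X_b(t+1)$ is confounded by
$X_h$ and cannot be obtained by adjustment. Nevertheless, for ternary series
the two graphs can generically be told apart, and the effect is identified.
For $G_2$, condition (R) holds even for binary series of order one, because
$b$ has an observed parent.

\subsection{A single observed series}
Let $G$ be strongly connected and $O=\{b\}$. For instance, the vertices may
be neurons with binary firing indicators and unrestricted firing
probabilities depending on the last $p\geq2$ time bins. Then the distribution
of one spike train generically determines the number of neurons, all their
connections, and the firing rule of each neuron.

\subsection{Two counterexamples}\label{sect:counter}
Some restriction on the competitor is necessary. Given any model, declare
all its vertices hidden and let new observed vertices copy the former
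observed ones with a delay of one step. This gives an equivalent model in
which no observed series has any causal effect. It is not generic and has
more parameters.

Next, (R) cannot be omitted. Take the graph $b\rightleftarrows h$ with
$O=\{b\}$, $\cI_b=\{0,1\}$, $\cI_h=\{1,2\}$ and $p=1$. Write
$r_{il}=\theta_b(0|i,l)$ and $\gamma_{il}=\theta_h(1|i,l)$. If
$r_{i1}\neq r_{i2}$ for both $i$, there are unique functions
$\phi_{i0}(m)=A_{i0}+B_{i0}/m$ and $\phi_{i1}(m)=A_{i1}+B_{i1}/(1-m)$ with
\begin{equation}\label{eq:phi}
\phi_{ij}(r_{il})=\gamma_{il}\,r_{j1}+(1-\gamma_{il})\,r_{j2},
\qquad l=1,2.
\end{equation}
Let $P_{ij}$ be the block of the transition matrix in which $X_b$ moves from
$i$ to $j$, and let $r_i=(r_{i1},r_{i2})^\top$. Then
\[
P_{i0}\one=r_i,\quad P_{i0}r_0=A_{i0}r_i+B_{i0}\one,\quad
P_{i1}\one=\one-r_i,\quad P_{i1}r_1=A_{i1}(\one-r_i)+B_{i1}\one .
\]
Thus $(A,B)$ determines the blocks in the bases $(\one,r_i)$, and hence the
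distribution of $X_b$. The two non-isomorphic parameters
\[
r=\begin{pmatrix}.6&.1\\.9&.4\end{pmatrix},\
\gamma=\begin{pmatrix}.2&.6\\.4&.8\end{pmatrix}
\qquad\text{and}\qquad
r=\begin{pmatrix}.4&.2\\.8&.6\end{pmatrix},\
\gamma=\begin{pmatrix}.1&.4\\.6&.9\end{pmatrix}
\]
both give
\[
A=\begin{pmatrix}.16&.86\\.14&.84\end{pmatrix},\qquad
B=\begin{pmatrix}.024&-.144\\.144&-.024\end{pmatrix}.
\]

To see that this persists on an open set, define $\kappa,\lambda$ by
$r_{1l}=\kappa r_{0l}+\lambda$, so that
$\phi_{i1}(r_{il})=\kappa\phi_{i0}(r_{il})+\lambda$. At the first parameter,
a tangent vector with $\dot A=\dot B=0$ therefore satisfies
\begin{align*}
\dot r_{01}&=-1.2\,(.2\dot\kappa+\dot\lambda),&
\dot r_{02}&=.45\,(.4\dot\kappa+\dot\lambda),\\
\dot r_{11}&=-.45\,(.3\dot\kappa+\dot\lambda),&
\dot r_{12}&=1.2\,(.5\dot\kappa+\dot\lambda).
\end{align*}
Substitution into $\dot r_{1l}-\dot r_{0l}=\dot\kappa r_{0l}+\dot\lambda$
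gives $.495\dot\kappa+.25\dot\lambda=.32\dot\kappa-.25\dot\lambda=0$. Hence
$\dot r=0$, and $\dot\gamma=0$ by \eqref{eq:phi}. So the map
$(r,\gamma)\mapsto(A,B)$ is a local diffeomorphism there, and every parameter
near the second one is equivalent to a parameter near the first.

\section{Recovering the causal structure}\label{sect:recover}

\subsection{Model selection}
For a non-empty word $\omega$ over $\cI_O$, let $\mu_\theta(\omega)$ be its
probability under a model, and let $\hat\mu_n(\omega)$ be the number of its
occurrences in $X_O(1),\ldots,X_O(n)$ divided by $n$. Put
\[
\|\mu\|^2=\sum_\omega2^{-|\omega|}\mu(\omega)^2,\qquad
\Delta_n(\cG)=\inf_\theta\|\hat\mu_n-\mu_\theta\|,
\]
where $\theta$ runs through the positive parameters of $\cG$. Let
$\hat\cG_n$ be a structure with the fewest parameters among those with
$\Delta_n(\cG)\leq n^{-1/4}$, or any structure if there is none. Let
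$\hat\theta_n$ be a positive parameter of $\hat\cG_n$ that attains the
infimum up to $1/n$. Both are chosen measurably.

\begin{theorem}\label{thm:select}
Suppose that the data come from a model $(\cG,\theta)$ with generic parameter
and that (R) holds. Then, after a suitable renaming of hidden vertices and
states, $\mathbb P(\hat\cG_n=\cG)\to1$ and
$\hat\theta_n-\theta=O_{\mathbb P}(n^{-1/2})$.
\end{theorem}

Causal effects over a fixed horizon are smooth functions of $\theta$ and are
therefore estimated at the same rate.

\subsection{The causal order}
A part of the argument extends to binary and to real-valued series. We
consider three classes of models of order $p$ on an arbitrary graph.
\begin{itemize}
\item[(a)] The models \eqref{eq:model}, without condition (R).
\item[(b)] The analogous models with $\cI_v=[0,1]$, where the $\theta_v$ are
arbitrary positive continuous conditional densities. The parameter space
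carries the supremum norm and is a Baire space.
\item[(c)] The stable Gaussian autoregressions
$X_V(t)=\sum_{s=1}^p\Phi(s)X_V(t-s)+\varepsilon(t)$ with error covariance
$\Sigma$ that are associated with a mixed graph as in
\citet[Section~3.1]{eichler12}. That is, for $u\neq v$ we have
$\Phi_{vu}(s)=0$ unless $u\to v$, and $(\Sigma^{-1})_{uv}=0$ unless $u$ and
$v$ are joined by an undirected edge.
\end{itemize}
In (a) and (b), let $\phi$ and $\psi$ be bounded measurable functions of
finitely many variables $X_b(t)$, with $t\leq0$ and $t\geq0$, respectively,
and let $\psi_n$ be $\psi$ shifted $n$ steps forward. The series
$\sum_{n\geq0}\mathbb E(\phi\,\psi_n)\zeta^n$ extends meromorphically to
$\mathbb C$. We denote by $\cR_b$ the set of all poles that occur as $\phi$
and $\psi$ vary. In (c), we let $\cR_b$ be the set of poles of
$\sum_{n\geq0}\mathbb E\big(X_b(0)X_b(n)\big)\zeta^n$. In each case,
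$\cR_b$ depends only on the distribution of the single series $X_b$.

\begin{theorem}\label{thm:order}
For all parameters outside a null set in (a) and (c), and outside a meagre
set in (b), we have for all vertices $a$ and $b$
\[
a\in\an(b)\iff\cR_a\subseteq\cR_b .
\]
\end{theorem}

Thus genuine and spurious causality can be distinguished, whatever the hidden
components, without even observing the two series together. That a component
of an autoregression inherits autoregressive roots from the system goes back
to \citet{zellner}. For deterministic systems, the inheritance of dynamics
from causes underlies the method of \citet{sugihara}; see also
\citet{cummins}.

\section{Discussion}\label{sect:discussion}

We have shown that omitted variables are generically no obstacle to
identification in finite graphical time series models. The information used
lies in the memory which a hidden series lends to its descendants, and it is
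not visible in the Markov properties of the graph. We close with the
limitations of the results.

\subsection*{\em Genericity}
Our notion of genericity refers to unrestricted kernels of a common order.
Hidden series without memory and parametric kernels such as additive probit
models form null sets, about which Theorem~\ref{thm:main} says nothing.
Contemporaneous dependence is covered only within groups of series that are
treated as one vertex.

\subsection*{\em Binary and real-valued series}
In the second counterexample, the two models have the same graph. We do not
know whether the graph can be ambiguous when (R) fails. For real-valued
series we have identified only the causal order.

\subsection*{\em Sample size}
Theorem~\ref{thm:select} holds pointwise in $\theta$. We give no bound on the
computational cost or on the required sample size, which must be large near
the exceptional set.

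\appendix
\section{Linear representations}\label{app:linear}

The windows of $p$ consecutive values of $X_V$ form a Markov chain on
$Z=\cI_V^p$. We write $z=(z^1,\ldots,z^p)$, with $z^p$ the most recent value,
and $zy=(z^2,\ldots,z^p,y)$. The transition matrix is given by
$P(z,zy)=\prod_v\theta_v(y_v|z)$, where $\theta_v$ reads only $z_{\fa(v)}$.
Its stationary row vector $\pi$ is the unique solution of a linear system,
so its entries lie in the field $\QQ(\theta)$.

Functions on $Z$ are regarded as diagonal matrices. For a function $f$ on
$\cI_V$, let $f^{(s)}(z)=f(z^s)$. Then
\begin{equation}\label{eq:shift}
f^{(s+1)}P=Pf^{(s)},\qquad1\leq s<p .
\end{equation}
For $S\subseteq V$, let $\cD_S$ be the algebra of functions of $z_S$, and
$\cF_S$ that of functions of $z^p_S$. Writing $z=(\alpha,h)$ with
$\alpha\in\cI_S^p$ and $h\in\cI_{V\setminus S}^p$ divides a matrix $A$ into
\emph{$S$-blocks} $A_{\alpha\beta}$. It commutes with $\cD_S$ if and only if
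it is block diagonal, and we then write $A_\alpha=A_{\alpha\alpha}$. The
non-zero $S$-blocks of $P$ are
\begin{equation}\label{eq:blocks}
P_{\alpha,\alpha y}=D_{\alpha,y}H_\alpha,\qquad y\in\cI_S .
\end{equation}
Here $D_{\alpha,y}$ is diagonal with entries
$\prod_{v\in S}\theta_v(y_v|\alpha,h)$, and
$H_\alpha(h,hx)=\prod_{v\notin S}\theta_v(x_v|\alpha,h)$. Note that
$\sum_yD_{\alpha,y}=I$ and $H_\alpha\one=\one$.

We use repeatedly that a matrix whose entries are polynomials in $\theta$
with rational coefficients has its maximal rank at every generic $\theta$.
Let $\theta^0_v(y|z)=1\{y=z_v^1\}$. At $\theta^0$, the matrix $P$ represents
the rotation $\rho z=(z^2,\ldots,z^p,z^1)$, and each $H_\alpha$ is also a
permutation matrix. Hence $P$ and the blocks \eqref{eq:blocks} are invertible
for generic $\theta$.

Let $T$ be the vector space of arrays $x=(x_v(y|z_{\fa(v)}))$ with
$\sum_yx_v(y|\cdot)=0$. From
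\begin{equation}\label{eq:Pp}
P^p(z,\bar z)=\prod_{s=1}^p\prod_{v\in V}
\theta_v\big(\bar z_v^s\,\big|\,z^s,\ldots,z^p,\bar z^1,\ldots,\bar z^{s-1}\big)
\end{equation}
we obtain at $\theta=\theta^0+x$ the expansion $P^p=I+Q(x)+O(|x|^2)$, where
$Q(x)$ is linear in $x\in T$ and $Q(x)\one=0$. Call the pairs $(v,s)$
\emph{sites}, and call two configurations \emph{adjacent} if they differ at
exactly one site. If $z$ and $\bar z$ are adjacent at $(v,s)$, then
\begin{equation}\label{eq:Q}
Q(x)(z,\bar z)=x_v(\bar z^s_v\,|\,\rho^{s-1}z),
\end{equation}
and all other off-diagonal entries of $Q(x)$ vanish. We fix $q\in T$ whose
free entries $q_v(y|z_{\fa(v)})$, $y\neq z_v^1$, are distinct primes, and put
$Q=Q(q)$.

\begin{lemma}\label{lem:flip}
Let $\alpha,\beta\in\cI_S^p$ be adjacent at $(u,s)$. Then
$Q(x)_{\alpha\beta}$ is diagonal for all $x\in T$, and $Q_{\alpha\beta}$ is
invertible. The diagonal entries of $Q_{\alpha\beta}Q_{\beta\alpha}$ at $h$
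and $\bar h$ are equal if and only if $h$ and $\bar h$ agree on
$\pa(u)\setminus S$.
\end{lemma}

\begin{proof}
The first two claims are clear from \eqref{eq:Q}. The entry at $h$ is a
product of two primes, one belonging to the new value $\beta_u^s$ and one to
the new value $\alpha^s_u$. Each of them determines, and is determined by,
$h_{\pa(u)\setminus S}$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\theta$ be generic.
\begin{itemize}
\item[(i)] $P$ and $\cF_O$ generate the algebra of all $Z\times Z$ matrices.
\item[(ii)] If $\Pi\in\cF_O$ is a non-constant indicator, then $p$ is the
least $s\geq1$ for which $P^{-s}\Pi P^s$ does not commute with $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The generated algebra contains $P^{-1}$ and so, by \eqref{eq:shift},
$\cD_O$. Generating all matrices is a maximal rank condition, and
$\epsilon^{-1}(P^p-I)\to Q$ at $\theta=\theta^0+\epsilon q$ as
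$\epsilon\to0$. It therefore suffices to show that $\cD_O$ and $Q$ generate
all matrices. Suppose that their algebra contains $\cD_S$, and let $u\in S$.
For each $\alpha\in\cI_S^p$, choose $\beta$ adjacent to $\alpha$ at $(u,1)$.
The algebra contains the matrix whose only non-zero block is
$Q_{\alpha\beta}Q_{\beta\alpha}$, in position $(\alpha,\alpha)$. By
Lemma~\ref{lem:flip} and polynomial interpolation, it contains
$\cD_{S\cup\pa(u)}$. As $V=\an(O)$, it contains all diagonal matrices. It
then contains the matrix units for adjacent pairs, and their products give
all matrix units.

(ii) For $s<p$ the matrix is diagonal by \eqref{eq:shift}. For $s=p$ and
$\theta=\theta^0+\epsilon q$, the commutator is
$\epsilon[[\Pi,Q],\Pi]+O(\epsilon^2)$. The entries of $[[\Pi,Q],\Pi]$ are
$-(\Pi(z)-\Pi(\bar z))^2Q(z,\bar z)$ and do not all vanish. So the commutator
is a non-zero rational function of $\theta$.
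\end{proof}

By a \emph{monomial} we mean a product $A$ of factors $P$ and
$1\{z^p_O=c\}$, $c\in\cI_O$. The numbers $\pi A\one$ are the probabilities
that $X_O$ takes prescribed values at prescribed times. For generic $\theta$,
Lemma~\ref{lem:minimal}(i) shows that the vectors $A\one$ span
$\mathbb R^Z$, and so do the vectors $\pi A$. This permits the classical
similarity argument \citep[cf.][]{gilbert,ito}. From now on, primes on
symbols refer to a second model.

\begin{lemma}\label{lem:similar}
If two models with generic parameters are equivalent, then $p=p'$, and there
is an invertible $Z\times Z'$ matrix $M$ with
\[
M^{-1}PM=P',\qquad M\one=\one,\qquad
M^{-1}f^{(p)}M=f^{(p)}\ \text{ for all functions $f$ on $\cI_O$}.
\]
\end{lemma}

\begin{proof}
Let $A$ be a linear combination of monomials, and $A'$ the same expression in
the second model. We have $A\one=0$ if and only if $\pi BA\one=0$ for all
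monomials $B$. This is a property of the distribution of $X_O$, so it is
equivalent to $A'\one=0$. Hence $MA'\one=A\one$ defines an invertible matrix,
which fixes $\one$ and intertwines the factors of the monomials. Now
$p=p'$ follows from Lemma~\ref{lem:minimal}(ii).
\end{proof}

\section{Infinitesimal rigidity}\label{app:rigid}

We write $\partial_\tau$ for the derivative with respect to $\theta$ in the
direction $\tau\in T$. The following lemma says that no non-trivial
infinitesimal similarity preserves the model, even if some rows of $P$ are
disregarded.

\begin{lemma}\label{lem:rigid}
Let $\theta$ be generic and $O\subseteq S_0\subseteq V$. Let either $Z_0=Z$
or $Z_0=\{z:z_W\neq w\}$, where $W\subseteq S_0$, $|\cI_W|^p\geq3$, and
$w=(c,\ldots,c)$ for some $c\in\cI_W$. Suppose that $N$ commutes with
$\cD_{S_0}$, that $N\one=0$, and that, for some $\tau\in T$, the matrices
$[P,N]$ and $\partial_\tau P$ agree in all rows $z\in Z_0$. Then $N=0$.
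\end{lemma}

\begin{proof}
Let $T_0\subseteq T$ consist of the arrays supported on the entries
$\tau_u(\cdot|z_{\fa(u)})$ with $u\in V$ and $z\in Z_0$. The other entries do
not affect the rows in $Z_0$, so we may assume $\tau\in T_0$. A tilde denotes
restriction to $Z_0\times Z_0$. Since $N$ is block diagonal, we have
$[\tilde P,\tilde N]=\partial_\tau\tilde P$, and the product rule gives
\[
L_\theta(\tilde N,\tau)
:=[(\tilde P)^p,\tilde N]-\partial_\tau\big((\tilde P)^p\big)=0 .
\]
We claim that $L_\theta$ is injective on the space of pairs
$(\tilde N,\tau)$ such that $\tilde N$ is block diagonal with respect to
$S_0$, $\tilde N\one=0$, and $\tau\in T_0$.

The set $Z_0$ is invariant under $\rho$. If $z,\bar z\in Z_0$ are equal or
adjacent, all windows in \eqref{eq:Pp} are rotations of $z$ or $\bar z$ and
thus lie in $Z_0$. Hence $(\tilde P)^p=I+\tilde Q(x)+O(|x|^2)$ at
$\theta^0+x$, and
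\[
\lim_{\epsilon\to0}\epsilon^{-1}
L_{\theta^0+\epsilon q}(\tilde N,\epsilon\tau)
=[\tilde Q,\tilde N]-\tilde Q(\tau).
\]
Injectivity is a maximal rank condition, so it suffices to prove it for this
limit. Assume, then, that $[\tilde Q,\tilde N]=\tilde Q(\tau)$.

Suppose that $\tilde N$ is block diagonal with respect to some
$S\supseteq S_0$. Its blocks are indexed by $Y=\{z_S:z\in Z_0\}$. The set $Y$
is connected under adjacency and contains an adjacent pair at every site of
$S$. This is clear if $Z_0=Z$. Otherwise, take $\alpha^*$ differing from $w$
at every site of $W$. Any element of $Y$ can be changed to $\alpha^*$ site by
site within $Y$; and since $|\cI_W|^p\geq3$, any one site of $\alpha^*$ can
be altered without leaving $Y$.

For adjacent $\alpha,\beta\in Y$, we have
\begin{equation}\label{eq:edge}
Q_{\alpha\beta}N_\beta-N_\alpha Q_{\alpha\beta}=Q(\tau)_{\alpha\beta}.
\end{equation}
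By Lemma~\ref{lem:flip}, $N_\alpha$ and $N_\beta$ have their non-zero
off-diagonal entries in the same positions. These positions are thus the same
for all $\alpha\in Y$. Now let $u\in S$, and let $\alpha,\beta\in Y$ be
adjacent at $(u,1)$. Applying \eqref{eq:edge} in both directions gives
\[
[Q_{\alpha\beta}Q_{\beta\alpha},N_\alpha]
=Q_{\alpha\beta}Q(\tau)_{\beta\alpha}+Q(\tau)_{\alpha\beta}Q_{\beta\alpha}.
\]
The right-hand side is diagonal. By Lemma~\ref{lem:flip},
$N_\alpha(h,\bar h)=0$ unless $h$ and $\bar h$ agree on $\pa(u)\setminus S$.
Therefore $\tilde N$ is block diagonal with respect to $S\cup\pa(u)$. By
induction $\tilde N$ is diagonal, and $\tilde N\one=0$ gives $\tilde N=0$.

It follows that $\tilde Q(\tau)=0$. Each $z\in Z_0$ is adjacent to at most one
point outside $Z_0$, and the rows of $Q(\tau)$ sum to zero. So the whole row
$z$ of $Q(\tau)$ vanishes. By \eqref{eq:Q} with $s=1$, we get $\tau=0$, which
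proves the claim.

For the given $N$ and $\tau$, we now know that $\tilde N=0$ and $\tau=0$. If
$Z_0\neq Z$, it remains to consider the $W$-block $N_w$. Let
$\alpha=(\bar c,c,\ldots,c)$ with $\bar c\neq c$, so that $\alpha c=w$. The
block $(\alpha,w)$ of the hypothesis reads $P_{\alpha w}N_w=0$, and
$P_{\alpha w}$ is invertible.
\end{proof}

We apply the lemma by means of derivations, that is, additive maps $\delta$
on a field with $\delta(xy)=x\,\delta y+y\,\delta x$. For a finitely
generated extension $\mathbb L/\KK$ in characteristic zero, every derivation
of $\KK$ extends to $\mathbb L$, and the extension is algebraic if and only
if no non-zero derivation of $\mathbb L$ vanishes on $\KK$
\citep[Chapter~VIII, \S5]{lang}. Derivations act on matrices entrywise. We
have $\delta\theta\in T$ and $\delta P=\partial_{\delta\theta}P$. Moreover,
\begin{equation}\label{eq:conj}
\delta(M^{-1}AM)=M^{-1}(\delta A)M+[M^{-1}AM,N],\qquad N=M^{-1}\delta M .
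\end{equation}

\begin{lemma}\label{lem:algebraic}
Let $\theta$ be generic, and let $\KK$ be the field generated by the
probabilities $\mu_\theta(\omega)$. Then $\QQ(\theta)$ is algebraic over
$\KK$. In particular, $\KK$ has transcendence degree $d(\cG)$ over $\QQ$.
\end{lemma}

\begin{proof}
Choose an invertible matrix $L$ with rows of the form $\pi A$ and an
invertible matrix $R$ with columns of the form $A\one$, where the $A$ are
monomials. For every monomial $A$, both $R^{-1}AR=(LR)^{-1}LAR$ and
$R^{-1}\one=(LR)^{-1}L\one$ have entries in $\KK$. Let $\delta$ be a
derivation of $\QQ(\theta)$ vanishing on $\KK$, and put
$N=R\,\delta(R^{-1})$. Then $N\one=0$, and \eqref{eq:conj} with $M=R^{-1}$
gives $\delta A=[A,N]$ for every monomial. This extends to their rational
linear combinations, and it implies $\delta(P^{-1})=[P^{-1},N]$. By
\eqref{eq:shift}, it therefore holds for the indicators in $\cD_O$, on which
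$\delta$ vanishes. Thus $N$ commutes with $\cD_O$. Lemma~\ref{lem:rigid} with
$Z_0=Z$ yields $N=0$. Hence $\delta P=0$, and since the entries of $\theta$
are sums of entries of $P$, we obtain $\delta=0$.
\end{proof}

\section{Proofs of the identification theorems}\label{app:main}

In the next two lemmas, we consider two equivalent models with generic
parameters and the matrix $M$ of Lemma~\ref{lem:similar}. We call a set $S$
with $O\subseteq S\subseteq V$ \emph{matched} if, after renaming hidden
vertices and states of the second model, $S$ is also a subset of $V'$, with
the same state spaces, and $M^{-1}f^{(p)}M=f^{(p)}$ for all functions $f$ on
$\cI_S$. By \eqref{eq:shift}, the same then holds for all $f^{(s)}$, so that
$M$ is block diagonal with respect to $S$. The set $O$ is matched.

\begin{lemma}\label{lem:parents}
Let $S$ be matched, $v\in S$, and $|\cI_{\fa(v)\cap S}|^p\geq3$. Then
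$M^{-1}\cF_{\fa(v)}M=\cF'_{\fa'(v)}$.
\end{lemma}

\begin{proof}
Fix $c\in\cI_v$ and let $w=(c,\ldots,c)\in\cI_v^p$. Let $\xi=(\xi_i)$ be the
free coordinates of the distributions $\theta_v(\cdot|z)$ with $z_v=w$, and
let $\eta$ be the remaining free coordinates of $\theta$.

\emph{Step 1: $\xi$ is algebraically independent over $\FF=\QQ(\eta,M)$.}
Extend the derivation $\partial/\partial\xi_i$ of $\QQ(\theta)$ to a
derivation $\delta_i$ of $\QQ(\theta,\theta',M)$. The matrix
$N=M^{-1}\delta_iM$ is block diagonal with respect to $S$, and $N\one=0$. By
\eqref{eq:conj},
\[
\partial_{\delta_i\theta'}P'-[P',N]=M^{-1}(\delta_iP)M .
\]
Put $W=\{v\}$ if $p\geq2$, and $W=\fa(v)\cap S$ if $p=1$. In both cases
$|\cI_W|^p\geq3$, and $\xi_i$ enters only rows of $P$ in which $z_W$ equals
one fixed constant sequence. As $M$ is block diagonal, the right-hand side
vanishes in all rows with another value of $z_W$. Lemma~\ref{lem:rigid},
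applied to the second model, gives $\delta_iM=0$. So all $\delta_i$ vanish on
$\FF$. If $\chi$ were a non-zero polynomial over $\FF$ of least degree with
$\chi(\xi)=0$, applying $\delta_i$ would show that all its partial
derivatives vanish at $\xi$. They would then be zero, and $\chi$ would be
constant, which is impossible.

\emph{Step 2: the block $w$.}
From now on we use $\{v\}$-blocks. Write \eqref{eq:blocks} as
$P_{w,wy}=D_y(\xi)H$, where $H$ depends only on $\eta$, and put
\[
B_y(\xi)=M_w^{-1}D_y(\xi)HM_{wy},\qquad y\in\cI_v .
\]
At the true value of $\xi$, this is the block $P'_{w,wy}=D'_yH'$. Therefore
\begin{equation}\label{eq:product}
B_y=\diag(B_y\one)\sum_{x\in\cI_v}B_x,\qquad
\text{and $(B_y\one)(h)$ depends only on $h_{\pa'(v)}$.}
\end{equation}
These statements are polynomial equations in $\xi$ with coefficients in
$\FF$. By Step~1, they hold for all real values of $\xi$, with $M$ and $H$
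kept fixed.

First choose $\xi$ such that $D_y=I/k_v$ for all $y$. Since
$M_w^{-1}HM_{wy}\one=\one$, the first part of \eqref{eq:product} shows that
the invertible matrix $C=M_w^{-1}HM_{wy}$ does not depend on $y$. For
arbitrary $\xi$, we thus have $B_y=M_w^{-1}D_yM_wC$ and $\sum_xB_x=C$, and
\eqref{eq:product} yields $M_w^{-1}D_yM_w=\diag(B_y\one)$. For fixed $y$, the
matrix $D_y(\xi)$ runs through all functions of $h_{\pa(v)}$. We conclude
that conjugation by $M_w$ maps functions of $h_{\pa(v)}$ to functions of
$h_{\pa'(v)}$.

\emph{Step 3: the other blocks.}
Let $f$ be a function on $\cI_{\fa(v)}$ that vanishes unless $x_v=c$, and put
$F_s=M^{-1}f^{(s)}M$. These matrices are block diagonal, and by
\eqref{eq:shift} we have $F_pJ=JF_1$, where $J=(P')^{p-1}$. By Step~2,
$(F_s)_w$ is a function $g_s$ of $h_{\pa'(v)}$. The entry $(h,\bar h)$ of
$J_{ww}$ is positive whenever $h^p=\bar h^1$, so that $g_p(h)=g_1(\bar h)$ in
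this case. Hence $g_p(h)=g(h^p)$ and $g_1(h)=g(h^1)$ for a function $g$ on
$\cI'_{\pa'(v)}$. Let $\bar g(x)=1\{x_v=c\}\,g(x_{\pa'(v)})$. Then
\[
(F_p-\bar g^{(p)})J=J(F_1-\bar g^{(1)}),\qquad(F_1-\bar g^{(1)})_w=0 .
\]
If $\alpha\in\cI_v^p$ and $\alpha^p=c$, then $J_{\alpha w}$ is a product of
$p-1$ invertible blocks of $P'$. Comparing the blocks $(\alpha,w)$, we find
$(F_p-\bar g^{(p)})_\alpha=0$. If $\alpha^p\neq c$, the blocks of both $F_p$
and $\bar g^{(p)}$ vanish. Thus $F_p=\bar g^{(p)}$.

Summing over $c$, we obtain $M^{-1}\cF_{\fa(v)}M\subseteq\cF'_{\fa'(v)}$.
Since $S$ is matched, this implies $\fa(v)\cap S\subseteq\fa'(v)$. So the
hypothesis of the lemma holds in the second model as well, and exchanging the
models gives the opposite inclusion.
\end{proof}

The lemma identifies the parents of $v$ only as one compound variable. The
next lemma splits it into its components.

\begin{lemma}\label{lem:split}
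Let $S$ be matched, $S\subseteq U\subseteq V$ and
$S\subseteq U'\subseteq V'$. If $M^{-1}\cF_UM=\cF'_{U'}$, then $U$ is
matched.
\end{lemma}

\begin{proof}
The isomorphism between the two function algebras is induced by a bijection
between $\cI_U$ and $\cI'_{U'}$ that preserves the coordinates in $S$. We
regard the two sets as one set $Y$ with two systems of coordinates,
$(y_u)_{u\in U}$ and $(y'_u)_{u\in U'}$. By \eqref{eq:shift}, $M$ is block
diagonal with blocks $M_\alpha$, $\alpha\in Y^p$. We have to show that the
two systems differ only by a renaming.

Choose $\alpha,\beta\in Y^p$ with $\alpha^s=\beta^s$ for $s\geq2$ and
$\alpha^1_u\neq\beta^1_u$ for all $u\in U$. Then $\alpha y=\beta y$ for all
$y\in Y$, and therefore
\[
P'_{\alpha,\alpha y}(P'_{\beta,\beta y})^{-1}
=M_\alpha^{-1}\,P_{\alpha,\alpha y}(P_{\beta,\beta y})^{-1}M_\beta .
\]
Taking logarithms of absolute determinants and using \eqref{eq:blocks} in
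both models, we see that the function
\[
\ell(y)=\sum_{u\in U}\ell_u(y_u),\qquad
\ell_u(i)=\sum_h\log\frac{\theta_u(i|\alpha,h)}{\theta_u(i|\beta,h)},
\]
belongs to the space $\mathcal A'$ of sums of functions of one primed
coordinate.

The entries of $\theta$ are pairwise non-proportional polynomials of degree
one in the free coordinates. By genericity and unique factorization, their
logarithms are linearly independent over $\QQ$. Different numbers $\ell_u(i)$
involve disjoint sets of entries, and no cancellation occurs within
$\ell_u(i)$ because $\alpha_u^1\neq\beta_u^1$. So the $\ell_u(i)$ are
linearly independent over $\QQ$. Since $\mathcal A'$ is defined by linear
equations with rational coefficients and
$\ell=\sum_{u,i}\ell_u(i)1\{y_u=i\}$, every indicator $1\{y_u=i\}$ lies in
$\mathcal A'$.

A function in $\mathcal A'$ that depends on two or more coordinates takes at
least three values. Each event $\{y_u=i\}$ thus depends on just one primed
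coordinate. This coordinate is the same for all $i$, because non-empty events
that depend on different coordinates intersect. Hence every $y_u$ is a
function of a single primed coordinate. By symmetry, every primed coordinate
is a function of a single unprimed one. No coordinate is a function of
another one of the same system, so these correspondences are mutually inverse
bijections of vertices and of states. On $S$ they are the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The field $\KK$ of Lemma~\ref{lem:algebraic} is the same for both models,
has transcendence degree $d(\cG)$, and is contained in $\QQ(\theta')$. Hence
$d(\cG)\leq d(\cG')$, and equality forces $\theta'$ to be generic.
Conversely, if $\theta'$ is generic, the lemma applied to the second model
gives equality.

(ii) By (i), both parameters are generic. Let $S\neq V$ be matched, and choose
$v$ as in (R). By Lemma~\ref{lem:parents}, conjugation by $M$ maps
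$\cF_{S\cup\fa(v)}$ onto $\cF'_{S\cup\fa'(v)}$. By Lemma~\ref{lem:split}, the
strictly larger set $S\cup\fa(v)$ is matched. Starting from $O$, we conclude
that $V$ is matched. Since $|Z|=|Z'|$, the second model has no further
vertices. Thus $M$ is diagonal, and $M\one=\one$ gives $M=I$ and $P=P'$. The
kernels therefore agree as functions on $\cI_v\times Z$. A generic kernel
depends on each of the parents, so the graphs agree as well.

(iii) As $d(\cG')\geq|V'|$ and $d(\cG')\geq(k'_v)^{p'}$ for all $v$, there are
up to renaming only finitely many structures with a given number of
parameters. For each of them, the equivalent parameters form a semialgebraic
set. By (i) and Lemma~\ref{lem:algebraic}, their coordinates are algebraic
over the countable field $\KK$. A countable semialgebraic set is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Only finitely many competing structures need to be considered. Equivalence is
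expressed by polynomial equations over $\QQ$ in $(\theta,\pi,\theta',\pi')$,
and by Hilbert's basis theorem finitely many of them suffice. Uniqueness of
the stationary vector is a rank condition. By the Tarski--Seidenberg theorem,
the set of $\theta$ for which the conclusion fails is thus described by the
signs of finitely many non-zero polynomials. If it contained a positive
parameter at which none of them vanishes, it would contain a neighbourhood
of it, and hence a generic parameter. This contradicts
Theorem~\ref{thm:main}. The product of these polynomials and of all entries
of $\theta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Write $\mu=\mu_\theta$ and $d=d(\cG)$. Since $P^p$ is positive, the chain is
uniformly geometrically ergodic. Hence $\hat\mu_n(\omega)$ has variance at
most $C|\omega|\mu(\omega)/n$, with $C$ independent of $\omega$, and bias at
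most $|\omega|\mu(\omega)/n$. Summation gives
$\mathbb E\|\hat\mu_n-\mu\|^2=O(1/n)$.

Suppose that $d(\cG')\leq d$, that positive parameters $\theta_j$ of $\cG'$
converge to $\theta^*$, and that $\|\mu_{\theta_j}-\mu\|\to0$. We claim that
$(\cG',\theta^*)$ is isomorphic to $(\cG,\theta)$. We may assume that the
stationary vectors converge too. Let $\Lambda$ be the $\QQ$-algebra of
rational functions generated by the coordinates of the parameter of $\cG'$
and by the stationary probabilities. It is a finitely generated domain of
transcendence degree $d(\cG')$. The limit of the evaluations at $\theta_j$ is
a homomorphism $\Lambda\to\mathbb R$ whose image contains all $\mu(\omega)$
and thus has transcendence degree at least $d$. Passing to a proper quotient
domain lowers the transcendence degree, so the homomorphism is injective.
Hence $\theta^*$ is generic, and in particular positive. By continuity
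$\mu_{\theta^*}=\mu$, and the claim follows from Theorem~\ref{thm:main}.

By compactness, each of the finitely many structures with at most $d$
parameters that is not a renaming of $\cG$ has positive distance from $\mu$.
On the other hand, $\Delta_n(\cG)=O_{\mathbb P}(n^{-1/2})$. This proves the
first assertion and gives
$\|\mu_{\hat\theta_n}-\mu\|=O_{\mathbb P}(n^{-1/2})$. By the claim,
$\hat\theta_n\to\theta$ in probability after renaming. Finally, by
Lemma~\ref{lem:algebraic}, some $d$ of the probabilities $\mu_\theta(\omega)$
are algebraically independent. By the Jacobian criterion, their Jacobian
determinant is a non-zero rational function over $\QQ$, so it does not vanish
at $\theta$. The inverse function theorem yields the rate.
\end{proof}

\section{Poles and ancestors}\label{app:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The subprocess $X_{\an(b)}$ is itself a model of the same class. Let $P_b$ be
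its transition matrix in (a), its transition operator on
$L^2([0,1]^{\an(b)\times p})$ in (b), and its companion matrix in (c). In
(b), $P_b$ depends continuously on $\theta$ in operator norm, and $P_b^p$ has
a bounded kernel and is Hilbert--Schmidt. Thus, in all cases,
$(I-\zeta P_b)^{-1}$ is meromorphic, and its poles are the reciprocals of the
elements of the set $\sigma_b$ of non-zero eigenvalues. If $a\in\an(b)$, then
$\an(a)\subseteq\an(b)$ and hence $\sigma_a\subseteq\sigma_b$. It remains to
prove that, outside an exceptional set,
\begin{itemize}
\item[(1)] $\cR_b=\{1/\lambda:\lambda\in\sigma_b\}$ for every $b$;
\item[(2)] $\sigma_a\not\subseteq\sigma_b$ whenever $a\notin\an(b)$.
\end{itemize}

\emph{Proof of (1).}
We may assume $V=\an(b)$ and $O=\{b\}$. In (a) and (b), let $\mathbf Z$ be
the window ending at time $0$, let $r$ be the density of the measure
$\mathbb E(\phi\,;\mathbf Z\in\cdot\,)$, and let
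$o(z)=\mathbb E(\psi\,|\,\mathbf Z=z)$. The series in the definition of
$\cR_b$ equals $\langle r,(I-\zeta P_b)^{-1}o\rangle$. So (1) holds as soon as
the vectors $r$ and the vectors $o$ both have dense span. In (a), this is
Lemma~\ref{lem:minimal}(i).

In (b), note first that, for fixed $\phi$ and $\psi$, the vectors $r$ and $o$
converge in $L^2$ whenever the kernels converge almost everywhere and stay
between two positive constants. This follows from dominated convergence,
since by Doeblin's condition the stationary densities are uniformly bounded
and are approached in $L^1$ at a uniform geometric rate. For a dyadic step
function $e$ and $j\geq1$, the set of parameters for which $e$ has distance
less than $1/j$ from both spans is therefore open. We show that it is dense.
Given $\theta$ and a small $\epsilon>0$, choose kernels $\bar\theta$ within
$\epsilon$ of $\theta$ that are constant on the cells of a dyadic grid
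refining that of $e$, and whose cell probabilities are generic. Under
$\bar\theta$, the cell indices follow a model of class (a), and the positions
within the cells are independent and uniform. Hence $e$ lies in both spans.
Now mollify $\bar\theta-\theta$, periodically in all variables, and add the
result to $\theta$. This gives positive continuous conditional densities
within $\epsilon$ of $\theta$ that converge to $\bar\theta$ almost
everywhere, which proves denseness. Intersecting over $j$ and over a
countable dense family of functions $e$ gives (1) on a residual set.

In (c), let $m=p|V|$. The autocovariances of $X_b$ have the form
$\gamma(n)=e^\top P_b^ng$ with $e,g\in\mathbb R^m$. If the matrix
$(\gamma(i+j))_{0\leq i,j<m}$ is invertible, then the vectors
$e^\top P_b^i$ span $\mathbb R^m$, as do the vectors $P_b^jg$, and (1)
follows. Its determinant is a rational function of the parameters, so it
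suffices to find one point at which it does not vanish. Keep a spanning tree
directed towards $b$, with coefficient one at lag one on its edges and zero
for all other cross coefficients. Take $\Sigma=\diag(s_u)$, and let the
polynomials $\varphi_u(\zeta)=1-\sum_s\Phi_{uu}(s)\zeta^s$ have altogether
$m$ distinct zeros outside the unit disc. Then
\[
\sum_{n\in\mathbb Z}\gamma(n)\zeta^n
=\sum_{u\in V}s_u\prod_{v}\frac1{\varphi_v(\zeta)\,\varphi_v(1/\zeta)},
\]
where $v$ runs through the vertices of the path from $u$ to $b$. The residue
at a zero of $\varphi_u$ is a linear form in the variances in which $s_u$ has
a non-zero coefficient. For suitable variances, all $m$ residues are
non-zero. Then $\gamma(n)=\sum_{i=1}^mc_i\lambda_i^n$ for $n\geq0$, with
distinct $\lambda_i$ and non-zero $c_i$, and the determinant equals
$\prod_ic_i\prod_{i<j}(\lambda_i-\lambda_j)^2\neq0$.

\emph{Proof of (2).}
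If $a\notin\an(b)$, then $\sigma_b$ does not depend on $\theta_a$ or, in (c),
on $\Phi_{aa}(1)$. In (c), the inclusion $\sigma_a\subseteq\sigma_b$ would
make $\tr P_a=\sum_{u\in\an(a)}\Phi_{uu}(1)$ algebraic over the field
generated by the parameters other than $\Phi_{aa}(1)$. This is impossible if
the parameters are algebraically independent.

In (a) and (b), fix an odd $n\geq2p$. Then $P_a^n$ is a product of two
Hilbert--Schmidt operators, and
\[
\tr P_a^n=\int\prod_{t\in\mathbb Z/n\mathbb Z}\ \prod_{v\in\an(a)}
\theta_v\big(x_v(t+1)\,\big|\,x(t-p+1),\ldots,x(t)\big)\,dx,
\]
with a sum instead of the integral in (a). By Lidskii's theorem
\citep{simon}, this is the sum of the $n$th powers of the eigenvalues, counted
with algebraic multiplicity. The expression is a polynomial in $\theta_a$ and
is positive at positive parameters. It vanishes for a bounded kernel
$\theta_a$ that forces $X_a$ to alternate between two complementary sets, and
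such a kernel is a bounded almost everywhere limit of positive (in (b),
continuous) ones. So the trace is not constant in $\theta_a$. In (a), we
conclude by algebraic independence as before.

In (b), property (2) defines an open set, because isolated eigenvalues vary
continuously and the spectrum is upper semicontinuous. Suppose that it fails
throughout a neighbourhood of $\theta$. Move $\theta_a$ along the segment
towards a positive continuous kernel with a different trace. On an initial
part of the segment, $\sigma_a$ stays in the fixed set $\sigma_b$, which can
accumulate only at zero. The Riesz projection of $P_a$ at each point of
$\sigma_b$ is then continuous, so all multiplicities are constant. The trace
is thus constant on this part and, being a polynomial, on the whole segment.
This contradiction shows that (2) holds on an open dense set.
\end{proof}

\end{document}
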